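\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_{T}}
\newcommand{\CB}{\mathit{CB}}
\newcommand{\Orbit}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qstn}[thm]{Question}

\begin{document}

\title{A short proof that the rotation set map is open}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rotation set $R(F)$ of a continuous potential $F\colon X\to\R^{d}$ consists of its averages with respect to the invariant probability measures of a dynamical system $(X,T)$. Pavez-Molina proved that $R$ is a continuous open surjection onto the space of convex bodies whenever $T$ is not uniquely ergodic and its periodic measures are dense. We give a short elementary proof, based on one explicit formula that produces a potential whose rotation set is a prescribed polytope. The proof gives more: $R$ maps each open ball onto the open ball of the same radius.
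\end{abstract}

\maketitle

\section{Introduction}

Consider a continuous map $T$ of a compact metric space $X$, and let $\M$ be the compact convex set of its invariant Borel probability measures, with the weak-$*$ topology. The \emph{rotation set} of a \emph{potential} $F\in C(X,\R^{d})$ is
\[
R(F)=\left\{\int F\dd\mu:\mu\in\M\right\}.
\]
It belongs to the space $\CB(\R^{d})$ of \emph{convex bodies}, by which we mean non-empty compact convex sets, possibly without interior.

Which bodies occur, and which are typical? Over a transitive subshift of finite type, locally constant potentials give polytopes, by a result of Ziemian \cite{Zi}. Kucherenko and Wolf \cite{KW} showed that over a full shift, continuous potentials give all convex bodies. Recently Hou, Lin and Tian \cite{HLT} used Lazar's selection theorem to prescribe the entropy spectrum together with the rotation set, for transitive subshifts of finite type. For the role of rotation sets in ergodic optimization, see \cite[Section 2]{B}.

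The typical shape was found by Pavez-Molina, whose main theorem \cite[Theorem 1.1]{PM} says that $R$ is continuous, open and surjective under the hypotheses below. Our purpose is to give a simpler proof of that theorem, in the following sharp form.

\begin{thm}\label{main}
Suppose that $T$ is not uniquely ergodic and that the periodic measures are dense in $\M$. Then for all $d\geq1$, $F\in C(X,\R^{d})$ and $r>0$,
\begin{equation}\label{balls}
R\bigl(B_{r}(F)\bigr)=B_{r}\bigl(R(F)\bigr).
\end{equation}
In particular, $R\colon C(X,\R^{d})\to\CB(\R^{d})$ is continuous, open, and surjective.
\end{thm}

The balls in \eqref{balls} are open, and refer to the uniform norm on the left and to the Hausdorff distance $d_{H}$ on the right. Thus the distance from $F$ to the set of potentials with rotation set $K$ is exactly $d_{H}(R(F),K)$. The bound obtained in \cite{PM} is $122\,d_{H}(R(F),K)$.

The proof in \cite{PM}, which is the only earlier proof of openness we know of, first pushes $R(F)$ into the relative interior of the target body by a nearest-point projection. It then enlarges the rotation set repeatedly by perturbations near periodic orbits, with geometric estimates ensuring that each step gains a factor $29/30$. One-point rotation sets and targets without interior are treated separately.

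We keep three ideas from that proof: passing to a Birkhoff average, prescribing values on periodic orbits by a partition of unity, and taking a limit. The difference is that we replace the Birkhoff average \emph{on all of $X$} by a convex combination of the prescribed values. The new rotation set is then exactly their convex hull, however that hull is positioned relative to $R(F)$ (Lemma \ref{polytope}). So one step does both the shrinking and the enlarging, and the projection, the relative interiors, the geometric estimates and the case distinctions all disappear. The formula we use is a modification of the Schauder projection from fixed point theory \cite{LS}. Reaching a convex body through inscribed polytopes goes back to \cite{KW}, and the limiting argument is the usual one from Banach's open mapping theorem.

As in \cite{PM}, the description of generic rotation sets follows at once.

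\begin{coro}[{\cite[Corollary 1.2]{PM}}]\label{generic}
Under the hypotheses of Theorem \ref{main}, the potentials whose rotation set is strictly convex with $C^{1}$ boundary form a residual subset of $C(X,\R^{d})$.
\end{coro}

\begin{proof}
Such bodies are residual in $\CB(\R^{d})$ \cite[Section 2.7]{S}, and a continuous open map pulls open dense sets back to open dense sets.
\end{proof}

Sections \ref{prelim}--\ref{proof} contain the whole proof of Theorem \ref{main}. Section \ref{further} gives two by-products: an answer to a question of \cite{PM}, and a description of all systems for which the conclusion of the theorem holds.

\section{Preliminaries}\label{prelim}

We use the Euclidean norm on $\R^{d}$. The Hausdorff distance is a metric on all non-empty compact subsets of $\R^{d}$, convex or not: $d_{H}(K,L)<r$ means that every point of either set is at distance less than $r$ from some point of the other. Comparing the integrals of two potentials with respect to the same measure gives
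\begin{equation}\label{lip}
d_{H}(R(F),R(G))\leq\norm{F-G}_{\infty}.
\end{equation}
The Birkhoff average
\[
A_{n}F=\frac1n\sum_{j=0}^{n-1}F\circ T^{j}
\]
has the same integral as $F$ with respect to each $\mu\in\M$. A measure $\mu$ is \emph{periodic} if it is equidistributed on a periodic orbit. In that case $A_{n}F=\int F\dd\mu$ on the orbit whenever $n$ is a multiple of the period. Distinct periodic measures have disjoint orbits.

The hypotheses of the theorem enter only through the following observation.

\begin{lemma}\label{many}
Under the hypotheses of Theorem \ref{main}, each non-empty open subset of $\M$ contains infinitely many periodic measures.
\end{lemma}

\begin{proof}
Since $\M$ is convex and has more than one point, it has no isolated points. A dense subset therefore remains dense after finitely many points are removed.
\end{proof}

\section{Approximate Ma\~n\'e Lemma}

We need the standard fact that long Birkhoff averages lie near the rotation set (see \cite{B} and \cite[Lemma 3.1]{PM}). Its proof is the Krylov--Bogolyubov argument.

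\begin{lemma}\label{mane}
Let $F\in C(X,\R^{d})$, and let $U\subset\R^{d}$ be an open set containing $R(F)$. Then $A_{n}F$ takes values in $U$ for all large $n$.
\end{lemma}

\begin{proof}
Otherwise $A_{n_{k}}F(x_{k})\notin U$ for some $n_{k}\to\infty$ and $x_{k}\in X$. Along a subsequence, the measures $\mu_{k}=\frac{1}{n_{k}}\sum_{j=0}^{n_{k}-1}\delta_{T^{j}x_{k}}$ converge to a probability measure $\mu$. It is invariant, because $\left|\int(\varphi\circ T-\varphi)\dd\mu_{k}\right|\leq2\norm{\varphi}_{\infty}/n_{k}$ for all $\varphi\in C(X)$. But $\int F\dd\mu=\lim A_{n_{k}}F(x_{k})\notin U$, contrary to $R(F)\subset U$.
\end{proof}

\section{Proof of the main result}\label{proof}

Throughout this section $T$ satisfies the hypotheses of Theorem \ref{main}. We first realize polytopes.

\begin{lemma}\label{polytope}
Let $F\in C(X,\R^{d})$ and $Y=\{y_{1},\dots,y_{m}\}\subset\R^{d}$ satisfy $d_{H}(R(F),Y)<r$. Then there is $G\in C(X,\R^{d})$ with $\norm{G-F}_{\infty}<r$ and $R(G)=\conv Y$.
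\end{lemma}

\begin{proof}
Each ball $B_{r}(y_{i})$ meets $R(F)$. By Lemma \ref{many} we can therefore choose distinct periodic measures $\mu_{1},\dots,\mu_{m}$ with $\int F\dd\mu_{i}\in B_{r}(y_{i})$. Let $\Orbit_{1},\dots,\Orbit_{m}$ be their orbits. The balls also cover $R(F)$. So, by Lemma \ref{mane}, if $n$ is a large common multiple of the periods, then $A=A_{n}F$ satisfies
\begin{equation}\label{cover}
A(X)\subset\bigcup_{i=1}^{m}B_{r}(y_{i}),\qquad A(\Orbit_{i})\subset B_{r}(y_{i})\quad\text{for each }i.
\end{equation}
Define, with an empty product equal to $1$,
\begin{equation}\label{formula}
\begin{gathered}
w_{i}(x)=\max\bigl\{r-\norm{A(x)-y_{i}},\,0\bigr\}\prod_{j\neq i}\dist(x,\Orbit_{j}),\\
H=\frac{\sum_{i}w_{i}\,y_{i}}{\sum_{i}w_{i}},\qquad G=F-A+H.
\end{gathered}
\end{equation}
By \eqref{cover}, the weight $w_{i}$ is positive on $\Orbit_{i}$, where all the other weights vanish, and at each point outside the orbits some weight is positive. Hence $H$ is well defined and continuous, takes values in $\conv Y$, and equals $y_{i}$ on $\Orbit_{i}$. The convex set $R(H)$ thus lies in $\conv Y$ and contains $Y$. Since $F-A$ has zero integral for every invariant measure, $R(G)=R(H)=\conv Y$.

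Finally, $H(x)$ is a convex combination of those $y_{i}$ that lie in $B_{r}(A(x))$, so it lies in that ball too. As $X$ is compact, $\norm{G-F}_{\infty}=\norm{H-A}_{\infty}<r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Inequality \eqref{lip} gives continuity and the inclusion $\subset$ in \eqref{balls}. For the other inclusion, let $K\in\CB(\R^{d})$ satisfy $d_{H}(R(F),K)<r$. Choose positive numbers $r_{0},r_{1},\dots$ with $r_{0}>d_{H}(R(F),K)$ and $\sum_{k\geq0}r_{k}<r$. Starting from $F_{0}=F$, we construct potentials such that
\[
d_{H}(R(F_{k}),K)<r_{k}\qquad\text{and}\qquad\norm{F_{k+1}-F_{k}}_{\infty}<r_{k}.
\]
Given $F_{k}$, take a finite set $Y\subset K$ so close to $K$ that $d_{H}(R(F_{k}),Y)<r_{k}$ and $d_{H}(Y,K)<r_{k+1}$. Lemma \ref{polytope} gives $F_{k+1}$ with $\norm{F_{k+1}-F_{k}}_{\infty}<r_{k}$ and $Y\subset R(F_{k+1})\subset K$. Hence $d_{H}(R(F_{k+1}),K)<r_{k+1}$, as required.

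The $F_{k}$ converge uniformly to some $G\in B_{r}(F)$, and $R(G)=K$ by continuity. This proves \eqref{balls}, and with it openness. Surjectivity follows because every $K$ belongs to $B_{r}(R(F))$ for large $r$.
\end{proof}

\section{Consequences and directions for further research}\label{further}

\subsection{The uniqueness property}
A potential $F$ has the \emph{uniqueness property} if each point of $\partial R(F)$ is the integral of $F$ for only one invariant measure. Pavez-Molina asked whether this property is generic \cite[Question 5.1]{PM}. Under the hypotheses of his theorem it is. We follow the usual scheme for scalar functions \cite[Theorem 3.2]{Je}, and obtain density from Corollary \ref{generic} in dimension $d+1$.

\begin{prop}
Under the hypotheses of Theorem \ref{main}, the uniqueness property holds on a residual subset of $C(X,\R^{d})$.
\end{prop}

\begin{proof}
Say that $\mu\in\M$ \emph{maximizes} a real function if it gives that function the largest integral among invariant measures. For $f\in C(X)$ and $\varepsilon>0$, let $\mathcal{U}(f,\varepsilon)$ be the set of $F\in C(X,\R^{d})$ such that $\left|\int f\dd\mu-\int f\dd\nu\right|<\varepsilon$ whenever $u$ is a unit vector and $\mu,\nu$ both maximize $u\cdot F$.

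This set is open. Indeed, if $F_{k}\to F$ and $(u_{k},\mu_{k},\nu_{k})$ violates the condition for $F_{k}$, then these triples have an accumulation point, which violates it for $F$.

It is also dense. Given $F$, Corollary \ref{generic} provides $(G,g)\in C(X,\R^{d+1})$ arbitrarily close to $(F,f)$ with strictly convex rotation set. We may assume that $\norm{g-f}_{\infty}<\varepsilon/2$. If $\mu$ and $\nu$ maximize $u\cdot G$, then both integrate $(G,g)$ to the unique point of $R(G,g)$ at which the inner product with $(u,0)$ is largest. So $\int g\dd\mu=\int g\dd\nu$, and hence $G\in\mathcal{U}(f,\varepsilon)$.

Now let $F$ belong to $\mathcal{U}(f,1/k)$ for all $k\geq1$ and all $f$ in a countable dense subset of $C(X)$. Then $u\cdot F$ has a unique maximizing measure for every unit vector $u$. If $v\in\partial R(F)$ and $u$ is an outer unit normal at $v$, then any $\mu\in\M$ with $\int F\dd\mu=v$ maximizes $u\cdot F$, and is therefore unique.
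\end{proof}

\subsection{Systems without periodic orbits}
Formula \eqref{formula} makes sense for any disjoint non-empty compact sets $\Orbit_{i}$ satisfying \eqref{cover}. This leads to the exact range of validity of the theorem.

\begin{prop}\label{char}
The map $R$ is open for every $d\geq1$ if and only if $T$ is not uniquely ergodic and the ergodic measures are dense in $\M$. In that case \eqref{balls} holds.
\end{prop}

\begin{proof}
Assume the two conditions on $T$. Then Lemma \ref{many} holds for ergodic measures, with the same proof. In the proof of Lemma \ref{polytope}, take the $\mu_{i}$ to be distinct ergodic measures, and fix $\eta\in(0,1)$. The sets of generic points of the $\mu_{i}$ are disjoint, and each has full measure for the corresponding $\mu_{i}$. By Egorov's theorem and inner regularity, they contain compact sets $\Orbit_{i}$ with $\mu_{i}(\Orbit_{i})>1-\eta$ on which $A_{n}F\to\int F\dd\mu_{i}$ uniformly. Then \eqref{cover} holds for large $n$, and \eqref{formula} gives $G$ with
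\[
\norm{G-F}_{\infty}<r,\qquad R(G)\subset\conv Y,\qquad\norm{\int G\dd\mu_{i}-y_{i}}\leq\eta\diam Y.
\]
In the proof of Theorem \ref{main} we now get $d_{H}(R(F_{k+1}),K)\leq d_{H}(Y,K)+\eta\diam Y$. This is still less than $r_{k+1}$ if $\eta$ is chosen small enough at each step, so \eqref{balls} follows.

Conversely, suppose that $R$ is open for every $d$. Then some rotation set has more than one point, so $T$ is not uniquely ergodic. Fix $\mu\in\M$, $F\in C(X,\R^{d})$ and $\varepsilon>0$. For $t>0$, let $K_{t}\subset\R^{d+1}$ be the convex hull of $R(F)\times\{0\}$ and the apex $\left(\int F\dd\mu,\,t\right)$. By openness, for small $t$ there is $(G,g)\in B_{\varepsilon}((F,0))$ with rotation set $K_{t}$. Let $\nu$ be an ergodic measure maximizing $g$, which exists by the ergodic decomposition. Then $\int(G,g)\dd\nu$ is the apex, so
\[
\norm{\int F\dd\nu-\int F\dd\mu}=\norm{\int(F-G)\dd\nu}<\varepsilon.
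\]
As $d$, $F$ and $\varepsilon$ are arbitrary, every neighbourhood of $\mu$ contains an ergodic measure.
\end{proof}

The second half of this proof uses arbitrarily large dimensions, and we do not know whether they are needed.

\begin{qstn}
If $R$ is open for $d=2$, must it be open for every $d$?
\end{qstn}

\end{document}
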